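\documentclass[aps,pra,twocolumn,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}

\title{Certified Optical Classification of Er-Doped CaF$_2$ and Sharp Classical--Quantum Data Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pristine and Er-doped CaF$_2$ were recently classified from single-energy optical descriptors with an accuracy of 0.983 by a support vector machine (SVM) and of at most 0.93 by quantum models. We show that Gaussian broadening permits stronger, provable performance. We construct a rule that can be placed in front of any classifier and never overturns a correct label. Consider the sample sizes of that benchmark, with a uniform energy grid, a random split and 15-digit data. For every pair of line lists, the expected accuracy is then at least $0.9995-q_0$, where $q_0$ is the fraction of energies at which the spectra differ by less than $10^{-5}$ of a bound on the total oscillator strength. We also determine the amount of data that the task requires. For a window $W$, a linewidth $\sigma$ and a small contrast $\delta$, let $n_*=(W/\pi\sigma)\sqrt{2\ln(1/\delta)}$. The minimax error has a sharp threshold at $2n_*$ random labeled samples and at $n_*$ adaptive classical queries, with no restriction on the number of lines. In contrast, $n_*/2$ coherent quantum queries suffice. This factor of two is optimal among classifiers whose label changes at most $\delta^{-o(1)}$ times along the absorption axis. All results are analytical, and no simulation or experiment is reported.
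\end{abstract}
\maketitle

\section{Introduction}

Rare-earth ions give a transparent fluoride host new absorption channels, which makes CaF$_2$:Er a natural test case for recognizing a dopant from its optical response. Linear-response time-dependent density functional theory (TDDFT) describes that response by a list of excitation energies and oscillator strengths~\cite{Casida}. Broadening turns the list into a continuous spectrum. Alba Bonilla \emph{et al.}~\cite{Source} sampled the response of Ca$_8$F$_{16}$ and Ca$_7$ErF$_{16}$ at 1,589 energies each and asked which material produced a given sample. An SVM reached a test accuracy of 0.983. A hybrid quantum neural network (QNN) reached 0.93, and quantum SVMs (QSVMs) reached 0.851 in ideal simulation, 0.817 under noise and 0.733 on hardware. We know of no higher figure for this task.

These figures do not say whether the remaining errors can be avoided, or how many samples are needed. General learning theory leaves both questions open. Exponential convergence is known under hard margin conditions~\cite{Audibert,Cabannes}, and neural networks provably separate disjoint curves~\cite{Wang}. Absorption spectra, however, can cross or run arbitrarily close to each other. Recovering the individual lines takes a number of samples that grows with the number of lines~\cite{Eftekhari}, and TDDFT lists are long.

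The role of quantum processing is also unsettled. The quantum models of Ref.~\cite{Source} use the ZZ feature map~\cite{Havlicek}, whose kernel has a classical surrogate at small bandwidth~\cite{Tekeli}. Coherent access to the data is a different resource. Over finite fields it halves the number of queries needed to interpolate a polynomial, and this is optimal~\cite{Kane,CDHS}. Broadened spectra are real valued and form an infinite-dimensional family, so those results do not apply to them.

In this work, we use the fact that a Gaussian-broadened spectrum is an entire function whose growth is controlled by the total oscillator strength alone. The training samples of each material therefore confine its spectrum to a narrow band that can be computed. A test sample outside the band cannot come from that material.

The study makes three contributions. First, we turn this observation into a classifier with explicit guarantees at the sample sizes of Ref.~\cite{Source} (Theorem~\ref{thm:bench}). Second, we find the sharp number of random samples and of adaptive classical queries needed for the task, including the leading constant (Theorem~\ref{thm:main}). Third, we show that coherent queries halve the best classical count, and we prove a matching lower bound under a mild restriction on the output classifier.

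Section~\ref{sec:method} sets out the spectral model, the classifier and the forms of data access. Section~\ref{sec:results} states and proves the guarantees. Section~\ref{sec:discussion} compares them with earlier work and describes their limits, and Section~\ref{sec:conclusion} concludes.

\section{Methodology}\label{sec:method}

\subsection{Spectral Model and Optical Descriptors}

We adopt the broadening model of Ref.~\cite{Source},
\begin{equation}
A(E)=\sum_I f_I\exp\left[-\frac{(E-\Omega_I)^2}{2\sigma^2}\right],
\label{eq:model}
\end{equation}
with $f_I\ge0$, $\sum_If_I\le F$ and $\Omega_I\in[0,W]$. Any finite sum of this form is called \emph{admissible}. The learner knows $\sigma$, $W$ and the bound $F$, but nothing else about the lines.

\paragraph*{Units.}
We measure energies in units of $\sigma$ and absorption in units of $F$. The energy variable is $x=E/\sigma\in[0,L]$, where $L=W/\sigma$. Equation~\ref{eq:model} gives $|A|,|A'|,|A''|\le1$ on the real axis, and
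\begin{equation}
|A(z)|\le e^{(\operatorname{Im}z)^2/2},\qquad z\in\mathbb{C}.
\label{eq:growth}
\end{equation}

\paragraph*{Samples.}
The host and the doped material have admissible spectra $A_0$ and $A_1$. A sample with label $y\in\{0,1\}$ is a pair $(x,v)$ with $|v-A_y(x)|\le\eta$. The bound $\eta$ is known and the errors are otherwise arbitrary. Reference~\cite{Source} includes $A$ in its descriptor set, but trains on the energy and the extinction and absorption coefficients. We use the energy and $A$ itself.

\paragraph*{Contrast.}
The \emph{contrast} at $x$ is $|A_1(x)-A_0(x)|$. Where it is at most $2\eta$, the two materials can produce identical samples. Every guarantee must therefore involve the contrast.

\subsection{Certified Interpolation Classifier}

Fix $Y>0$ and distinct real nodes $x_1,\dots,x_k$, and define
\begin{equation}
\begin{aligned}
T(u)&=\tanh\frac{\pi u}{4Y},\qquad B(x)=\prod_{i=1}^kT(x-x_i),\\
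w_j(x)&=\sech^2\frac{\pi(x-x_j)}{4Y}\,\prod_{i\ne j}\frac{T(x-x_i)}{T(x_j-x_i)}.
\end{aligned}
\label{eq:weights}
\end{equation}
These weights are known from optimal approximation in a strip~\cite{Sugihara,Tanaka}. We include the short derivation of the error bound that we need.

\begin{lemma}\label{lem:interp}
Let $A$ be admissible and $|v_j-A(x_j)|\le\eta$. Put $\hat A(x)=\sum_jw_j(x)v_j$ and
\begin{equation}
\tau(x)=e^{Y^2/2}|B(x)|+\eta\Big(1+\sum_j|w_j(x)|\Big).
\label{eq:tau}
\end{equation}
Then $|v-\hat A(x)|\le\tau(x)$ whenever $|v-A(x)|\le\eta$.
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ is not a node. Integrate
\[
A(z)\,\frac{B(x)}{B(z)}\,\frac{\pi/2Y}{\sinh[\pi(z-x)/2Y]}
\]
around the strip $|\operatorname{Im}z|\le Y$. It decays exponentially at both ends. Its residues are $A(x)$ at $x$ and $-w_j(x)A(x_j)$ at $x_j$. On the two boundary lines $|B(z)|=1$, and the last factor has modulus $(\pi/2Y)\sech[\pi(\operatorname{Re}z-x)/2Y]$. This modulus integrates to $\pi$ on each line. Equation~\ref{eq:growth} therefore gives
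\[
\Big|A(x)-\sum_jw_j(x)A(x_j)\Big|\le e^{Y^2/2}|B(x)|.
\]
Adding the data errors proves the claim.
\end{proof}

Given a test sample $(x,v)$, the \emph{certified rule} computes $\hat A_c(x)$ and $\tau_c(x)$ from training samples of each class $c$. It \emph{excludes} class $c$ if $|v-\hat A_c(x)|>\tau_c(x)$. If a class is excluded, the rule returns the other one. Otherwise it returns the label of a fallback classifier $H_0$. Answering only when the data force the answer is the principle of reliable, or selective, classification~\cite{Rivest,ElYaniv}.

Lemma~\ref{lem:interp} has two consequences. The true class $y$ is never excluded. The wrong class is excluded whenever
\begin{equation}
|A_1(x)-A_0(x)|>2\tau_{1-y}(x),
\label{eq:exclude}
\end{equation}
because $v$ is within $\eta$ of $A_y(x)$ and $\hat A_{1-y}(x)$ is within $\tau_{1-y}(x)-\eta$ of $A_{1-y}(x)$. The rule uses $O(k^2)$ elementary operations, which we take to be exact.

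\subsection{Classical and Quantum Data Access}\label{sec:access}

A learner accesses the spectra during training and then outputs a classifier $H(x,v)$. We compare three forms of access.

\paragraph*{Random samples.}
The learner receives independent labeled samples, with $y$ uniform in $\{0,1\}$ and $x$ uniform in $[0,L]$. It may process them in any way, for example with an SVM, a QSVM or a QNN.

\paragraph*{Classical queries.}
The learner adaptively chooses a class $c$ and an energy $x\in[0,L]$, and receives $A_c(x)$ to within $\eta$.

\paragraph*{Quantum queries.}
The learner runs a finite-dimensional quantum circuit, possibly chosen at random, that calls the phase oracle
\begin{equation}
\ket{c,x,t}\longmapsto e^{it\tilde A_c(x)}\ket{c,x,t},\qquad|\tilde A_c-A_c|\le\eta.
\label{eq:oracle}
\end{equation}
It chooses the finite sets of energies $x\in[0,L]$ and real multipliers $t$ that label the basis states. Its measurement results determine $H$. One call to a reversible routine that adds $\tilde A_c(x)$ to a register implements Equation~\ref{eq:oracle} for integer $t$, by phase kickback.

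\paragraph*{Error measure.}
For a fresh random sample and a contrast level $\delta$, the minimax error is
\begin{equation}
R=\inf\sup\Pr\big[H(x,v)\ne y,\ |A_1(x)-A_0(x)|\ge\delta\big].
\label{eq:risk}
\end{equation}
The infimum is over learners, and the supremum is over admissible pairs and data errors. Put
\begin{equation}
\ell=\ln\frac1\delta,\qquad\omega=\sqrt{2\ell},\qquad n_*=\frac{L\omega}{\pi}.
\end{equation}
All asymptotic statements refer to a wide window and a small contrast, in the sense that
\begin{equation}
L\to\infty,\qquad\ln L=o(\ell),\qquad\ell=o(L^2).
\label{eq:regime}
\end{equation}
In this regime $\omega=o(L)$, and every fixed power of $n_*$ is $\delta^{-o(1)}$. A learner is \emph{tame} if, at each $x$, its classifier changes label at most $J=\delta^{-o(1)}$ times as $v$ increases.

\subsection{Value and Slope from One Quantum Query}

The quantum learner applies Jordan's gradient method~\cite{Jordan} to the function $(t,u)\mapsto tA(x+u/t)$. For large $t$, its gradient is close to $(A(x),A'(x))$.

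\begin{lemma}\label{lem:jordan}
Suppose that $\eta\le\delta^{10}$ and $0\le x\le L-2\delta^5$. One quantum query, on registers of $O(\ell)$ qubits, yields both $A(x)$ and $A(x+\delta^{3/2})$ to within $3\delta^3$ with probability $1-O(\delta)$.
\end{lemma}

\begin{proof}
Let $N\in[\delta^{-4},2\delta^{-4}]$ be a power of two and let $t_0=\lceil\delta^{-9}\rceil$. Prepare the uniform superposition of $\ket{j,l}$ over $0\le j,l<N$. Query with multiplier $t_0+j$ at the energy $x+l/(t_0+j)$. Since $|A''|\le1$, the acquired phase is
\[
(t_0+j)A(x)+lA'(x)+O(N^2/t_0+t_0\eta),
\]
and the remainder is $O(\delta)$. Up to a global phase, the state is within $O(\delta)$ in norm of a product of two plane waves. Their frequencies are $A(x)$ and $A'(x)$, both in $[-1,1]$. A Fourier measurement of an $N$-point plane wave misses its frequency by more than $\epsilon$ with probability $O(1/N\epsilon)$~\cite[Sec.~5.2.1]{NC}. Take $\epsilon=\delta^3$. Linear extrapolation then gives $A(x+\delta^{3/2})$ with error at most $\delta^3+\delta^{9/2}+\delta^3/2$.
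\end{proof}

\section{Results}\label{sec:results}

\subsection{Accuracy Guarantee at the CaF$_2$ Benchmark Sizes}

Reference~\cite{Source} uses a 10~eV window, linewidths of at least 0.1~eV and 1,589 points per material. It quotes 2,304 training samples and 289 test samples. We complete these numbers to a protocol as follows. Both materials are sampled on the same equally spaced grid from 0 to 10~eV. Disjoint training and test sets of the stated sizes are drawn uniformly from the 3,178 samples.

For each class, the rule uses $Y=\sqrt k$ and the $k$ training energies nearest to $x$, other than $x$ itself. It therefore gains nothing from a training sample that happens to share the test energy.

\begin{theorem}\label{thm:bench}
Under this protocol, the following statements hold for all admissible $A_0,A_1$, all $\sigma\ge0.1$~eV and every fallback $H_0$.

\emph{(a)} Every test sample labeled correctly by $H_0$ is labeled correctly by the certified rule.

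\emph{(b)} Let $k=12$ and $\eta\le10^{-15}$. The expected fraction of test samples that have contrast at least $10^{-5}$ and are mislabeled is below $5\times10^{-4}$.

\emph{(c)} Let $k=100$ and $\eta\le10^{-90}$. With probability above $0.9996$, every test sample with contrast at least $10^{-11}$ is labeled correctly.
\end{theorem}

If a fraction $q_0$ of the grid has contrast below $10^{-5}$, part (b) gives an expected accuracy of at least $0.9995-q_0$. This exceeds 0.983 whenever $q_0\le0.016$. With the SVM as fallback, parts (a) and (c) leave only those SVM errors at which the spectra agree to within $10^{-11}$. The precision in (c) concerns only the evaluation of the finite sum in Equation~\ref{eq:model} from a given line list.

\begin{proof}
Part (a) holds because the true class is never excluded. For the other parts, condition on a test sample at $x$ and consider the opposite class. Let $d_1\le\dots\le d_k$ be the distances from $x$ to its nodes, in grid steps, and put $Q=\prod_id_i$.

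\emph{Tolerance.} The grid step is $h_0\le0.063$ in units of $\sigma$. Put $u=\pi h_0/(4\sqrt k)$. Since $\tanh s\le s$ for $s\ge0$,
\[
e^{k/2}|B(x)|\le(\sqrt e\,u)^kQ\le(0.0816/\sqrt k)^kQ.
\]
Now number the nodes from left to right, so that nodes $i$ and $j$ are at least $|i-j|$ steps apart. The inequality $\tanh s\ge s/(1+s^2/3)$ gives
\[
\prod_{i\ne j}|T(x_j-x_i)|\ge u^{k-1}(j-1)!\,(k-j)!\,e^{-u^2k^3/9}.
\]
The numerator of $|w_j|$ is at most $u^{k-1}Q$, and $u^2k^3/9\le0.0003k^2$. Summing over $j$ yields
\begin{equation}
\tau\le\eta+Q\left[\Big(\frac{0.0816}{\sqrt k}\Big)^k+\eta\,\frac{2^{k-1}e^{0.0003k^2}}{(k-1)!}\right].
\label{eq:taubench}
\end{equation}

\emph{Distances.} List the other 3,177 samples in a fixed order. Begin with the opposite-class samples at energies other than $x$, sorted by distance from $x$. Along the list, take a step $-1$ at each of the 2,304 training samples and a step $+1$ at each of the remaining 873. All arrangements are equally likely. By the reflection principle, the walk reaches the height $2b$ with probability
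\[
\binom{3177}{873-2b}\Big/\binom{3177}{873}\le\Big(\frac{873}{2305}\Big)^{2b}<0.379^{2b}.
\]
If it does not, the $i$th training sample is among the first $2(b+i-1)$ entries. Hence $d_i\le2(b+i-1)$, and
\begin{equation}
Q\le2^k\,\frac{(b+k-1)!}{(b-1)!}.
\label{eq:Q}
\end{equation}
If $x$ has at least $b+k-1$ grid points on each side, then $d_i\le b+i-1$ and the factor $2^k$ can be dropped.

\emph{Part (b).} The bracket in Equation~\ref{eq:taubench} is below $9\times10^{-20}$. If $x$ has at least 16 grid points on each side, take $b=5$. Then $Q\le16!/4!$ and $\tau<10^{-7}$, except with probability $6.2\times10^{-5}$. For the other 32 energies, take $b=2$. Then $Q\le2^{12}\,13!$ and $\tau<2.4\times10^{-6}$, except with probability $0.0207$. In both cases Equation~\ref{eq:exclude} applies. The total failure probability is at most
\[
6.2\times10^{-5}+0.0207\times32/1589<5\times10^{-4}.
\]

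\emph{Part (c).} Take $b=7$. Equation~\ref{eq:Q} gives $\ln Q<454.4$, and the bracket is below $e^{-480.8}$. Thus $\tau<4\times10^{-12}$, except with probability $0.379^{14}<1.3\times10^{-6}$. A union bound over the 289 test samples completes the proof.
\end{proof}

\subsection{Sharp Classical and Quantum Thresholds}

The next theorem identifies the least amount of data with which any method can succeed. We write $s_+=\max(s,0)$.

\begin{theorem}\label{thm:main}
Fix $r>0$, assume Equation~\ref{eq:regime}, and let $0\le\eta\le\delta^{10}$.

\emph{(i)} With $\lfloor2rn_*\rfloor$ random samples, $R\to0$ if $r>1$, whereas $\liminf R\ge(1-r)^4/4$ if $r<1$.

\emph{(ii)} With $\lfloor rn_*\rfloor$ classical queries, $R\to(1-r)_+/2$.

\emph{(iii)} With $\lfloor rn_*/2\rfloor$ quantum queries, $\limsup R\le(1-r)_+/2$. If the infimum in Equation~\ref{eq:risk} is restricted to tame learners, then $R\to(1-r)_+/2$.

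In \emph{(i)} and \emph{(ii)} it is enough that $\eta\le\delta^{1+\epsilon}$ for a fixed $\epsilon>0$.
\end{theorem}

In particular, with $0.51\,n_*$ queries a quantum learner has vanishing error, while every classical learner has error at least $0.245-o(1)$. This separation does not rely on tameness or on any complexity assumption. We prove the three upper bounds first and then the three lower bounds.

\subsection{Attaining the Thresholds}

Throughout this subsection $Y=\omega$.

\begin{lemma}\label{lem:random}
Fix $\mu>0$ and $0<\gamma\le1$, and let $n=\lceil\mu\gamma n_*\rceil$. Let $x,x_1,\dots,x_n$ be independent and uniform in $[0,\gamma L]$. With probability $1-o(1)$, these points are at least $n^{-3}$ apart, and for all $j$,
\begin{equation}
\begin{aligned}
\prod_{i\ne j}|T(x-x_i)|&\le\delta^{2\mu-o(1)},\\
\prod_{i\ne j}|T(x_j-x_i)|&\ge\delta^{2\mu+o(1)}.
\end{aligned}
\label{eq:products}
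\end{equation}
\end{lemma}

\begin{proof}
The separation follows from a union bound over pairs. Put $G=-\ln|T|\ge0$. From $\int_0^\infty\ln\coth s\,ds=\pi^2/8$ we obtain $\int_\R G=\pi\omega$. By scaling, $\int_\R G^2e^{G/2}=O(\omega)$. The node density $\rho=n/\gamma L$ satisfies $\rho\pi\omega=(2\mu+o(1))\ell$.

With probability $1-o(1)$, the point $x$ is at least $\sqrt{L\omega}$ from both endpoints, and $\sqrt{L\omega}/\omega\to\infty$. Given such an $x$, the sum $\sum_iG(x-x_i)$ has mean $(2\mu+o(1))\ell$ and variance at most $\rho\int G^2=O(\ell)$. By Chebyshev's inequality it is at least $(2\mu-o(1))\ell$ with probability $1-o(1)$. The separation makes each term $O(\ln n)=o(\ell)$, so any one term can be removed. This proves the first bound.

For $0<t\le1/2$ we have $e^{tG}\le1+tG+t^2G^2e^{G/2}$. Conditioning on $x_j$ gives
\[
\ln\E\,e^{t\sum_{i\ne j}G(x_j-x_i)}\le(2\mu+o(1))\ell\,(t+Ct^2)
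\]
with an absolute constant $C$. For fixed $\epsilon>0$, choose $t$ small. Markov's inequality then shows that the sum exceeds $(2\mu+\epsilon)\ell$ with probability $e^{-\Omega(\ell)}$. Since $\ln n=o(\ell)$, a union bound over $j$ proves the second bound.
\end{proof}

Since $e^{\omega^2/2}=1/\delta$, Equations~\ref{eq:tau} and~\ref{eq:products} give
\begin{equation}
\tau(x)\le\delta^{2\mu-1-o(1)}+\eta\,\delta^{-o(1)}.
\label{eq:tausmall}
\end{equation}
For $\mu>1$ and $\eta\le\delta^{1+\epsilon}$, this is eventually below $\delta/2$. Equation~\ref{eq:exclude} then applies at every contrast of at least $\delta$.

\paragraph*{Random samples.}
Choose $1<\mu<r$. With probability $1-o(1)$, each class has at least $\lceil\mu n_*\rceil$ samples. Apply Equation~\ref{eq:tausmall} to that many samples of each class, with $\gamma=1$. This gives $R\to0$.

\paragraph*{Classical queries.}
Choose $0<\gamma<\min(r,1)$ and $1<\mu<r/\gamma$. Query only the host, at $\lceil\mu\gamma n_*\rceil$ random energies in $[0,\gamma L]$. Return label 1 exactly when the host is excluded. Host samples are always labeled correctly. The probability that a doped sample in $[0,\gamma L]$ has contrast at least $\delta$ and is missed is $o(1)$. Hence $R\le(1-\gamma)/2+o(1)$, and we let $\gamma$ increase to $\min(r,1)$. This classifier changes label twice at each energy, so it is tame.

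\paragraph*{Quantum queries.}
Keep $\gamma$, $\mu$ and the decision rule, but draw only $n=\lceil\mu\gamma n_*/2\rceil$ energies. Apply Lemma~\ref{lem:jordan} at each of them. With probability $1-o(1)$, this gives values accurate to $3\delta^3$ at the $2n$ nodes $x_i$ and $x_i+\delta^{3/2}$.

Lemma~\ref{lem:random}, with $\mu/2$ in place of $\mu$, controls the products over the unshifted nodes. A shift by $\delta^{3/2}$ changes each distance between them, or from them to $x$, by a relative amount $O(n^3\delta^{3/2})$. The same holds for each factor $|T|$, since $0\le d\ln\tanh s/d\ln s\le1$. The products therefore change by a factor $1+o(1)$.

For the doubled node set, $|B(x)|$ and the numerators in Equation~\ref{eq:weights} are thus at most $\delta^{2\mu-o(1)}$. Each denominator contains one further factor $T(\delta^{3/2})$ from the partner node, so it is at least $\delta^{2\mu+3/2+o(1)}$. Using $3\delta^3$ as the data accuracy in Equation~\ref{eq:tau} gives
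\[
\tau(x)\le\delta^{2\mu-1-o(1)}+\delta^{3/2-o(1)}<\delta/2.
\]
The error bound for classical queries therefore holds with half as many quantum queries.

\subsection{A Family of Hard Spectra}\label{sec:hard}

The lower bounds use exact data, which are allowed for every $\eta$. We may assume $r<1$. Fix $r<\beta<1$ and put $h=\pi/\beta\omega$. Place
\[
D=\lfloor(L-4\omega)/h\rfloor=(\beta+o(1))n_*
\]
lines $\Omega_1<\dots<\Omega_D$ at spacing $h$ in $[2\omega,L-2\omega]$. Let $g(x)=e^{-x^2/2}$, and let $V$ be the real span of the functions $g(x-\Omega_j)$. Collect an $L^2(\R)$-orthonormal basis of $V$ in a vector $e(x)\in\R^D$, and put $K(x)=|e(x)|^2$.

\begin{lemma}\label{lem:space}
The following statements hold as $\delta\to0$.

\emph{(a)} If $f=\sum_jc_jg(\cdot-\Omega_j)$, then $|c|\le\delta^{-\beta^2}\|f\|_2$.

\emph{(b)} $K_{\max}:=\sup K\le(1+o(1))D/L$, and $\int_0^LK=D-o(1)$.

\emph{(c)} Let $P$ be an orthogonal projection on $\R^D$ whose kernel has dimension at most $n$. Uniformly over measurable $U\subset[0,L]$,
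\begin{equation}
\int_U|Pe(x)|^2dx\ge\Big(\frac{|U|}L-o(1)\Big)D-n.
\label{eq:trace}
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat f=\hat c\,\hat g$, where $\hat c(\xi)=\sum_jc_je^{-i\xi\Omega_j}$ and $\hat g(\xi)=\sqrt{2\pi}e^{-\xi^2/2}$. The modulus $|\hat c|$ has period $2\pi/h$. Restricting Plancherel's formula to $I=[-\pi/h,\pi/h]$ gives
\[
\|f\|_2^2\ge(2\pi/h)\,e^{-\pi^2/h^2}|c|^2\ge\delta^{2\beta^2}|c|^2,
\]
which is (a).

Put $S(\xi)=\sum_{j\in\mathbb Z}\hat g(\xi+2\pi j/h)$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|f(x)|^2\le\Big(\frac1{2\pi}\int_I|\hat c|S\Big)^2\le\frac{\|f\|_2^2}{2\pi}\int_I\Big(\frac S{\hat g}\Big)^2.
\]
At $\xi=\pi u/h$, the ratio $S/\hat g$ equals $\sum_je^{-2\pi^2j(j+u)/h^2}$. It is uniformly bounded for $|u|\le1$ and tends to 1 for $|u|<1$. Since $K(x)$ is the maximum of $f(x)^2$ over unit vectors $f\in V$, we obtain $K_{\max}\le(1+o(1))/h=(1+o(1))D/L$.

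Part (a) also gives $K(x)\le\delta^{-2}\sum_jg(x-\Omega_j)^2$. The integral of $K$ outside $[0,L]$ is therefore at most $\delta^{-2}De^{-4\omega^2}=D\delta^6=o(1)$. Since $\int_\R K=D$, this proves (b).

By (b), $\int_UK\ge(|U|/L-o(1))D$. Orthonormality gives $\int_\R|(1-P)e|^2=\operatorname{tr}(1-P)\le n$. Subtracting proves (c).
\end{proof}

Part (b) also shows that $LK(x)/D\to1$ in probability for uniform $x$. In particular, $K(x)\ge1$ with probability $1-o(1)$. Now put $\lambda=\delta^\beta$ and define
\begin{equation}
\begin{aligned}
A^\theta(x)&=\frac1{3D}\sum_{j=1}^Dg(x-\Omega_j)+\lambda\,\theta\cdot e(x),\\
A^+(x)&=2\sum_{j=0}^{\lfloor L\rfloor}g(x-j).
\end{aligned}
\end{equation}
On $[0,L]$ we have $1\le A^+\le8$. If $|\theta|\le D$, part (a) shows that the second term of $A^\theta$ changes each line strength by at most $D\delta^{\beta-\beta^2}\le1/(3D)$. Both $A^\theta$ and $A^\theta+\delta A^+$ are then admissible.

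Each prior below has $|\theta|\le D$ with probability $1-o(1)$. We may therefore average over the whole prior, at a cost of $o(1)$ in the lower bound.

\subsection{Limits of Learning from Classical Data}

For a standard Gaussian $\theta$, exact evaluations at $n$ energies reveal $n$ linear forms $\theta\cdot e(x_i)$. The posterior is Gaussian, and its covariance is the projection $P$ onto the orthogonal complement of the $e(x_i)$. By induction on $n$, this also holds for adaptively chosen energies. Define $s(x)^2=|Pe(x)|^2/K(x)\in[0,1]$. For every choice of energies, Lemma~\ref{lem:space} gives
\begin{equation}
\E_x\,s(x)^2\ge1-n/D-o(1).
\label{eq:variance}
\end{equation}

\paragraph*{Random samples.}
Take $A_c=A^{\theta_c}$, with independent standard Gaussians $\theta_0$ and $\theta_1$. The difference $A_1(x)-A_0(x)$ is a centered Gaussian of variance $2\lambda^2K(x)$. Since $\lambda/\delta\to\infty$, the contrast exceeds $\delta$ with probability $1-o(1)$.

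Choose $r<\mu<\beta$. With probability $1-o(1)$, neither class has more than $n=\lceil\mu n_*\rceil$ samples. We may thus give the learner exactly $n$ independent uniform energies in each class.

Fix $x$ and all the energies. The posterior of $\theta_c\cdot e(x)/\sqrt{K(x)}$ is $\mathcal N(m_c,s_c^2)$, where the means $m_c\sim\mathcal N(0,1-s_c^2)$ are independent. Write $\Sigma=s_0^2+s_1^2\le2$. When $s_0s_1>0$, the two posterior densities $p_0,p_1$ have affinity
\[
\mathcal B=\int\sqrt{p_0p_1}=\sqrt{2s_0s_1/\Sigma}\;e^{-(m_0-m_1)^2/4\Sigma}.
\]
Averaging over $m_0-m_1\sim\mathcal N(0,2-\Sigma)$ gives
\[
\E\,\mathcal B=\sqrt{\frac{4s_0s_1}{2+\Sigma}}\ge s_0^2s_1^2.
\]
The bound $\E\,\mathcal B\ge s_0^2s_1^2$ is trivial when $s_0s_1=0$. Given $x$, the variables $s_0$ and $s_1$ are independent and identically distributed. Jensen's inequality and Equation~\ref{eq:variance} therefore bound the overall mean of $\mathcal B$ below by $(1-\mu/\beta)^2-o(1)$.

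The Bayes error is $\frac12\int\min(p_0,p_1)$, which is at least $\mathcal B^2/4$ by the Cauchy--Schwarz inequality. Another use of Jensen's inequality gives $R\ge(1-\mu/\beta)^4/4-o(1)$. Letting $\mu\to r$ and $\beta\to1$ completes part (i).

\paragraph*{Classical queries.}
Take a standard Gaussian $\theta$ and
\begin{equation}
A_0=A^\theta,\qquad A_1=A^\theta+\delta A^+.
\label{eq:pair}
\end{equation}
The contrast is at least $\delta$ everywhere. A query to either class reveals one linear form in $\theta$. By Equation~\ref{eq:variance}, the conditions $s(x)^2\ge\delta/\lambda$ and $K(x)\ge1$ hold on a fraction at least $1-r/\beta-o(1)$ of the window.

At such energies, the predictive laws of $v$ under the two labels are Gaussians. Their common standard deviation is at least $\sqrt{\lambda\delta}$, and their means differ by at most $8\delta$. Their total variation distance is $O(\sqrt{\delta/\lambda})=o(1)$, so every classifier errs there with probability at least $1/2-o(1)$. Hence $R\ge(1-r/\beta)/2-o(1)$. Letting $\beta\to1$ completes part (ii).

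\subsection{Limit of Learning from Quantum Queries}

We again use the pair in Equation~\ref{eq:pair}, now with $q=\lfloor rn_*/2\rfloor$ queries. The multipliers $t$ are not bounded in advance, so counting qubits gives no bound. Instead, we show that $q$ queries can localize $\theta$ in only about $2q$ directions. A good tame classifier must localize it in more. Put $M=\lambda/\delta=\delta^{\beta-1}$, and note that $D$, $L$, $J$ and $K_{\max}$ are all at most $M^{o(1)}$.

\paragraph*{Fourier support of the amplitudes.}
Condition on the classical randomness of the learner, and defer all measurements to one complete final measurement. Expanding the circuit in basis states shows that an outcome $o$ has amplitude
\begin{equation}
\psi_o(\theta)=\sum_{z\in Z}c_{o,z}e^{iz\cdot\theta}.
\end{equation}
Here $Z$ is a finite subset of
\[
X=\Big\{\sum_{j=1}^qt_je(x_j):t_j\in\R,\ x_j\in[0,L]\Big\},
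\]
and $\sum_o|\psi_o(\theta)|^2=1$ for every $\theta\in\R^D$.

Because the lines are equally spaced, $e(x)$ is a scalar multiple of a vector of polynomials of degree less than $D$ in $e^{hx}$. Hence $X$ lies in the image of a polynomial map $\R^{2q}\to\R^D$ of degree at most $D$.

We use Warren's theorem in the following form~\cite{Warren,Goldberg}: $m\ge p$ real polynomials of degree at most $d$ in $p$ variables realize at most $(8edm/p)^p$ sign vectors in $\{-,0,+\}^m$. Fix a cube of side $M$. Apply the theorem to the coordinates of the map, each minus each of the $O(M)$ integers in the range of that cube. The sign vector determines the unit lattice cell of the image. The part of $X$ in the cube is therefore covered by at most
\begin{equation}
\mathcal N_X=(CD^2M)^{2q}=M^{2q+o(D)}
\label{eq:cells}
\end{equation}
unit cells, where $C$ is an absolute constant.

\paragraph*{Choice of prior.}
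Let $\chi(z)=\prod_i\sqrt2\cos\pi z_i$ on $[-1/2,1/2]^D$, and let $\chi=0$ elsewhere. Let $\varphi$ be its unitary inverse Fourier transform. Then $|\varphi|^2$ is a probability density, and each coordinate has second moment $\|\partial_i\chi\|_2^2=\pi^2$. Draw $\theta'$ and $\xi$ independently from this density and put
\[
\theta=\theta'+\xi/M.
\]
By Markov's inequality, $|\theta'|,|\xi|\le D/2$ with probability $1-O(1/D)$. The small term $\xi/M$ removes interference between distant frequencies, as the next proof shows.

\begin{lemma}\label{lem:local}
For any measurable sets $\mathcal S_o\subset\R^D$ indexed by the outcomes,
\[
\Pr[\theta'\in\mathcal S_o]\le\mathcal N_X\max_o\vol\mathcal S_o.
\]
\end{lemma}

\begin{proof}
Plancherel's formula gives
\[
\E_\xi\,e^{i(z-z')\cdot\xi/M}=\int\chi(z/M-\nu)\,\chi(z'/M-\nu)\,d\nu.
\]
It follows that the joint density of $o$ and $\theta'$ is $\int|\Phi_{o,\nu}(\theta')|^2d\nu$, where
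\[
\Phi_{o,\nu}(\theta')=\varphi(\theta')\sum_{z\in Z}c_{o,z}\,\chi(z/M-\nu)\,e^{iz\cdot\theta'}.
\]
Only frequencies in one cube of side $M$ contribute to this sum. Multiplication by $\varphi$ widens each unit cell to a cube of side 2. The Fourier support of $\Phi_{o,\nu}$ therefore has volume at most $2^D\mathcal N_X$. As in the Donoho--Stark uncertainty principle~\cite{Donoho}, the Cauchy--Schwarz inequality gives
\[
\|\Phi_{o,\nu}\|_\infty^2\le(2\pi)^{-D}2^D\mathcal N_X\|\Phi_{o,\nu}\|_2^2\le\mathcal N_X\|\Phi_{o,\nu}\|_2^2.
\]
Integrate over $\theta'\in\mathcal S_o$ and over $\nu$, and sum over $o$. The claim follows from $\sum_o\int\|\Phi_{o,\nu}\|_2^2\,d\nu=1$.
\end{proof}

\paragraph*{A good classifier localizes the spectrum.}
Fix $r/\beta<\gamma'<\gamma<1$, and let $H$ be the classifier of outcome $o$. Suppose that it labels both $A_0(x)$ and $A_1(x)$ correctly at some $x$. Then one of its at most $J$ label changes lies within $8\delta$ of $A_0(x)$. If $|\xi|\le D/2$, it follows that $\theta'\cdot e(x)$ lies in a set $I_x\subset\R$. This set depends only on $H$ and $x$, and its length is at most
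\[
\Lambda=J\big(16+D\sqrt{K_{\max}}\big)/M=M^{-1+o(1)}.
\]
Let $\mathcal S_o$ be the set of $\theta'$ with $|\theta'|\le D/2$ for which
\[
U(\theta')=\{x\in[0,L]:\theta'\cdot e(x)\in I_x\}
\]
has measure at least $\gamma L$.

To bound its volume, put $p=\lfloor\gamma'D\rfloor$ and let $\Gamma$ be the Gram determinant of $e(x_1),\dots,e(x_p)$. We have $\Gamma=\prod_i|P_{i-1}e(x_i)|^2$, where $P_{i-1}$ projects onto the orthogonal complement of the first $i-1$ vectors. For $\theta'\in\mathcal S_o$, integrate over $x_p,\dots,x_1\in U(\theta')$ in turn. By Equation~\ref{eq:trace}, each step contributes a factor of at least $(\gamma-\gamma'-o(1))D\ge1$. Hence $\int_{U(\theta')^p}\Gamma\ge1$.

Now fix $x_1,\dots,x_p$ with $\Gamma>0$. The set of $\theta'$ with $|\theta'|\le D/2$ and $\theta'\cdot e(x_i)\in I_{x_i}$ for all $i$ has volume at most $\Lambda^pD^{D-p}/\sqrt\Gamma$. Fubini's theorem and $\Gamma\le K_{\max}^p$ give
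\begin{equation}
\vol\mathcal S_o\le\Lambda^pD^{D-p}\int_{[0,L]^p}\sqrt\Gamma\le M^{-p+o(D)}.
\label{eq:volume}
\end{equation}

Lemma~\ref{lem:local} and Equations~\ref{eq:cells} and~\ref{eq:volume} show that
\[
\Pr[\theta'\in\mathcal S_o]\le M^{2q-p+o(D)}\to0,
\]
because $2q/D\to r/\beta<\gamma'$. With probability $1-o(1)$, the classifier therefore mislabels at least one of the two materials on a fraction at least $1-\gamma$ of the window. Its error is at least $(1-\gamma)/2-o(1)$. Letting $\beta\to1$ and $\gamma\to r$ completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion}\label{sec:discussion}

Table~\ref{tab:compare} places the guarantees beside the results of Ref.~\cite{Source}. The earlier figures were measured on one pair of spectra. Ours hold for every admissible pair, subject to the stated protocol and contrast. Any of the earlier models can serve as the fallback, so the guarantee extends to hybrid classifiers built on the QSVM or the QNN.

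\begin{table*}[t]
\caption{Reported and proved results for two-material spectral classification. Here $q_0$ is the fraction of grid energies with contrast below $10^{-5}F$, and $n_*=(W/\pi\sigma)\sqrt{2\ln(1/\delta)}$.}
\label{tab:compare}
\begin{tabular}{llll}
\toprule
\textbf{Model}&\textbf{Training data}&\textbf{Result}&\textbf{Status}\\
\midrule
QSVM~\cite{Source}&30--200 samples&Accuracy 0.733--0.851&Measured\\
Hybrid QNN~\cite{Source}&2,304 samples&Accuracy 0.93&Measured\\
SVM~\cite{Source}&Full training set&Accuracy 0.983&Measured\\
Certified rule (this work)&2,304 samples&Expected accuracy $\ge0.9995-q_0$&Proved for the stated protocol\\
\midrule
Best learner (this work)&Random samples&Threshold $2n_*$&Sharp\\
Best learner (this work)&Classical queries&Threshold $n_*$&Sharp\\
Best learner (this work)&Quantum queries&$n_*/2$ suffice&Sharp among tame learners\\
\bottomrule
\end{tabular}
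\end{table*}

The scale $n_*$ is a Nyquist count, since broadening damps the frequency $\omega$ by the factor $e^{-\omega^2/2}=\delta$. Critical sampling densities are known for bandlimited functions~\cite{Landau} and for Gaussian shift-invariant spaces~\cite{GRS}, and sharp recovery rates are known for localized oversampling~\cite{Huang}. Those results concern reconstruction in a fixed space. Theorem~\ref{thm:main} concerns classification with arbitrary line positions, and its lower bounds apply even to methods that never reconstruct a spectrum. It needs no global margin~\cite{Audibert,Cabannes,Wang}, because contrast is required only at the test energy.

The closest quantum result is the factor of two for polynomial interpolation over finite fields~\cite{Kane,CDHS}. Chen, Childs and Hung gave algorithms over the real and complex numbers using secant varieties, and proved optimality in the finite-field case~\cite{CCH}. The observation that query amplitudes have Fourier support in a set such as $X$ comes from this line of work. Related Fourier-rank arguments give lower bounds for real matrix--vector queries~\cite{Childs,Augustino}. Our proof adds the two-scale prior, the cell count and the volume estimate. Together they give the exact constant for real-valued classification with arbitrarily large multipliers.

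\subsection{Practical Implications for Optical Materials Classification}

Theorem~\ref{thm:main} separates two uses of a quantum processor. Applied to randomly drawn classical descriptors, no feature map or ansatz can lower the worst-case threshold, since the certified rule already attains it. Coherent access to the spectrum does lower it. For $W/\sigma=100$ and $\delta=10^{-5}$, the three leading-order counts are about 305, 153 and 76. These values indicate the scale and are not finite-size guarantees.

The quantum saving is counted in oracle calls. It requires high-precision coherent evaluation, well beyond the hardware used in Ref.~\cite{Source}. The same proof gives an equal saving to a classical oracle that returns both value and slope.

We have not run the rule on the CaF$_2$ data and have not determined $q_0$ for them. Reference~\cite{Source} does not specify its grid or its splitting procedure, so uniformity of both is our assumption in Theorem~\ref{thm:bench}(b) and (c). Part (a) holds for any grid and any split. The guarantees also rely on Equation~\ref{eq:model} holding to the stated accuracy. This suits computed spectra, and would have to be checked for measured ones.

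\section{Conclusion}\label{sec:conclusion}

Gaussian broadening makes the classification of pristine and doped spectra certifiable. At the sample sizes of the CaF$_2$:Er benchmark, a closed-form rule keeps every correct decision of an existing classifier. Under the stated protocol, its expected rate of errors at contrasts of at least $10^{-5}$ is below $5\times10^{-4}$. Asymptotically, the task requires $2n_*$ random samples or $n_*$ classical queries. A quantum learner needs only $n_*/2$ queries, and no tame quantum learner can use fewer. It remains open whether tameness can be removed from this last bound, and what the exact error is below the threshold for random samples.

\section*{Data \& Code Availability}
No data or code were generated. All measured accuracies are quoted from Ref.~\cite{Source}.

\end{document}
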